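# A Fliess Theorem for Reversible Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reversible two-way transducers compute the regular string-to-string functions, and adding pebbles yields the polyregular ones. A function computed without pebbles can be composed with any weighted automaton over a field, and the result is again computed by a weighted automaton. We prove the converse, conjectured by Bojańczyk, Lopez, Stefański and Yaghoubi: every string-to-string function with this property is regular. It suffices to test one weighted automaton with three states, so a function is regular if and only if one explicit Hankel matrix has finite rank. The function is not assumed to be computable, and neither origins nor factorizations of its outputs are given. As consequences, regular functions have a canonical device with a decidable syntax, and two-way transducers gain nothing from erasing their output. The last statement fails with one pebble.

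**Keywords.** Transducers, regular functions, reversibility, composition, weighted automata, Hankel rank

## 1 Introduction

String-to-string functions are usually classified by the machines that compute them. One-way transducers give the *sequential* functions and, with unambiguous nondeterminism, the *rational* ones. Two-way transducers give the *regular* functions, which are also the MSO transductions [12]. Two-way transducers with nested pebbles give the *polyregular* functions [5].

Composition is central to this theory. Every regular function is computed by a *reversible* two-way transducer, and such transducers compose in polynomial size [10]. Dartois, Gastin, Germerie Guizouarn and Krishna [11] extend reversibility and composition to pebble transducers. Their uniformization writes every $k$-pebble function as a fixed function $\mathcal C_k$ followed by a regular function, so the whole pebble hierarchy rests on its level $0$. We ask how to recognize a function of this level from its values alone, and we show that composition gives the answer.

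For languages, the corresponding question is answered by the Myhill–Nerode theorem. For functions into a field it is answered by Fliess' theorem [13]: a function $S$ is computed by a weighted automaton exactly when its Hankel matrix $(S(uv))_{u,v}$ has finite rank. There are also answers for sequential [8] and rational functions [16]. The characterizations of regular functions in [4, 7] rely, explicitly or implicitly, on knowing which input position produced each output letter.

The closest work is that of Bojańczyk, Lopez, Stefański and Yaghoubi [6], who propose two origin-free conditions. The first is a protocol in which the owners of $u$ and $v$ assemble $f(uv)$ from boundedly many words. They show that it characterizes regularity for one-letter output alphabets. The second, *field continuity*, only asks that weighted automata over fields be closed under precomposition with $f$. Regular functions satisfy the first condition, the first implies the second, and both are conjectured to imply regularity.

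We prove the stronger of these conjectures, the one on field continuity. Its hypothesis supplies linear relations between encodings of outputs, with division and arbitrary cancellation allowed. It supplies no way of cutting an output into pieces, and the pieces have to be recovered from linear algebra.

**Our Contributions.**

1. **Finite rank characterizes reversible transducers.** We encode a word $z$ by a polynomial $P_z(x,y)$ that records its ordered pairs of positions. A function $f$ is regular if and only if the matrix $(P_{f(uv)})_{u,v}$ has finite rank (Theorem 2.1). The usual one-variable encoding of words is not enough (Example 2.2).

2. **From weighted automata to transducers.** We show that finitely many pumping patterns control all inputs (Section 3). They provide bases in which the runs of a weighted automaton for the output never cross. A two-way transducer then enumerates these runs in order (Section 4).

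   Several ideas come from earlier work. Polynomial encodings of outputs are standard in equivalence testing [17]. The use of finitely many subspaces as states is due to Bell and Smertnig [2]. Stratifying a matrix semigroup by rank follows Hrushovski et al. [14]. Our enumeration of runs resembles the tree outline construction of [10].

3. **A canonical device.** The minimal weighted automaton of $w\mapsto P_{f(w)}$ is a canonical description of a regular function $f$. One can decide whether a weighted automaton is such a description, and turn it into a reversible transducer (Corollary 5.1).

4. **Elimination of erasers.** If a two-way transducer writes in the free group and all its results are positive words, then it computes a regular function. This hypothesis is decidable (Corollary 5.2).

5. **Pebbles.** Through $\mathcal C_k$, the theorem describes each level of the pebble hierarchy by a rank condition on an auxiliary function (Corollary 5.3). Its direct analogue is false already for one pebble (Proposition 5.4).

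We give no bound on the size of the transducers constructed. We also leave open whether continuity over the field $\mathbb Q$ alone implies regularity.

## 2 Transducers and Weighted Automata

**Transducers.** Alphabets are finite and functions are total. A partial function can be completed with a fresh output letter. A function is *regular* if a deterministic two-way transducer computes it. We use three known facts.

- The regular functions are the MSO string transductions [12].
- They contain the sequential functions and are closed under composition [9].
- Each of them is computed by a reversible two-way transducer [10], equivalently by a reversible $0$-pebble transducer [11].

**Weighted automata.** A weighted automaton over a field $K$ consists of a row vector $\lambda$, a morphism $\mu\colon\Sigma^*\to K^{r\times r}$ and a column vector $\gamma$. It computes the *rational series* $S(w)=\lambda\mu(w)\gamma$. By Fliess' theorem, a series is rational if and only if its Hankel matrix has finite rank, and this rank is the least possible $r$.

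The following facts are standard [3]. Rational series are closed under sum and pointwise product, and their equality is decidable over the fields used here. The minimal automaton is unique up to a change of basis. In it, each entry of $\mu(w)$ is a linear combination of finitely many values $S(uwv)$, where the coefficients and the words $u,v$ do not depend on $w$.

We need two further consequences of finite rank.

- **(W1)** If a rational series has Laurent polynomials as values, substituting numbers for variables, where this is defined, gives a rational series. Indeed, vanishing minors still vanish.
- **(W2)** A rational series with finitely many values factors through a morphism to a finite monoid. Indeed, a row of its Hankel matrix is determined by its entries in finitely many columns, so there are finitely many rows.

**The pair polynomial.** Let $\Gamma=\{1,\dots,m\}$. For $z=z_1\cdots z_n\in\Gamma^*$, put $z_0=1$ and
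$$P_z(x,y)=\sum_{0\le i<j\le n}z_i\,z_j\,x^iy^j .$$
The series $z\mapsto P_z$ is computed by the weighted automaton with initial vector $(1,1,0)$, final vector $(0,0,1)^{\mathsf T}$ and matrices
$$A(c)=\begin{pmatrix}xy&cxy&0\\0&y&cy\\0&0&1\end{pmatrix}\qquad(c\in\Gamma).$$

**Theorem 2.1.** *For a function $f\colon\Sigma^*\to\Gamma^*$, the following are equivalent.*

1. *$f$ is computed by a reversible $0$-pebble transducer, that is, $f$ is regular.*
2. *For every field $K$ and every rational series $S\colon\Gamma^*\to K$, the series $S\circ f$ is rational.*
3. *The matrix $(P_{f(uv)})_{u,v\in\Sigma^*}$ has finite rank over $\mathbb Q(x,y)$.*

The implication $1\Rightarrow2$ is known [6], and it is effective. A one-way automaton guesses the crossing sequences of the run of the transducer. With each crossing, it guesses a state of the automaton for $S$. Each step of the transducer contributes one matrix entry, and commutativity allows these entries to be multiplied in the order of the input positions.

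The implication $2\Rightarrow3$ follows from the automaton $A$. Since $\mathbb Q(x,y)$ embeds in $\mathbb R$, it is enough to assume condition 2 for $K=\mathbb R$. Sections 3 and 4 prove $3\Rightarrow1$.

**Example 2.2.** The second variable cannot be omitted. On $\{1,2\}^*$, let $f(a_1\cdots a_n)=a_1a_n\,a_2a_{n-1}\cdots a_na_1$. The one-variable encoding of this output is
$$\sum_i a_ix^{2i-1}+\sum_i a_{n+1-i}\,x^{2i},$$
a sum of two rational series. Yet $f$ is not regular, since the preimage of $(11+22)^*$ is the set of palindromes.

**Notation.** Until the end of Section 4, we fix $f$ satisfying condition 3. For $f(w)=z_1\cdots z_n$, let
$$G(w)=P_{f(w)},\qquad F(w)=\sum_{i=0}^n z_ix^i=1+P_{f(w)}(0,x).$$
By (W1), $F$ is rational over $\mathbb Q(x)$. Let $(\lambda,\mu,\gamma)$ be its minimal automaton, of dimension $r$.

For $R\in\mathbb Q(x)$, let $\deg R$ be its degree and $\operatorname{val}R$ its order at $0$, with $\deg0=-\infty$ and $\operatorname{val}0=+\infty$. We write $R[t]$ for the result of substituting $t$ for $x$, and $x^{\mathbb Z}$ for the set of powers of $x$.

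Consider a nonzero finite sum $s_n=\sum_kc_kx^{kn}$ with $c_k\in\mathbb Q(x)$. For large $n$, its valuation comes from the least $k$ with $c_k\neq0$, and its degree from the greatest. In particular:

- **(E)** If $s_n\in x^{\mathbb Z}$ for all $n\geq1$, then exactly one $c_k$ is nonzero, and it belongs to $x^{\mathbb Z}$.

The same domination argument, with a weighted degree, applies to distinct Laurent monomials $\theta$ in $x,y$. The sequences $(\theta^n)$ are linearly independent over $\mathbb Q(x,y)$, even when restricted to an infinite set of integers $n$.

## 3 Covering words by patterns

In this section we reduce the study of all words to that of finitely many pumping families.

A word $e$ is *smooth* if $\mu(e)$ is diagonalizable with eigenvalues in $\{0\}\cup x^{\mathbb Z}$. A *pattern* is a sequence of words
$$p(n)=c_0e_1^nc_1\cdots e_t^nc_t\qquad(n\ge1),$$
where $t\ge0$ and all $e_i$ are smooth. We enlarge $\mu$ to a morphism over $\mathbb Q(x,y)$:
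$$\nu(w)=\mu(w)\ \oplus\ \big(\mu(w)[xy]\otimes\mu(w)[1/x]\otimes\mu(w)[1/y]\big)\ \oplus\ (1).$$
For a pattern $p$, there are finite expansions
$$\mu(p(n))=\sum_kx^{kn}M_k,\qquad \nu(p(n))=\sum_\theta\theta^nN_\theta,\tag{1}$$
where $k$ ranges over integers and $\theta$ over Laurent monomials. Let $\langle p\rangle$ be the linear span of the $N_\theta$. It is also the span of the matrices $\nu(p(n))$, for $n$ in any infinite set. Put
$$W_p=\{w\in\Sigma^*\mid\nu(w)\in\langle p\rangle\}.$$

A *form* is a function on words that is a $\mathbb Q(x)$-linear combination of the entries of $\mu$. The next lemma explains the choice of $\nu$.

**Lemma 3.1.** *Let $\xi$ be a form and $p$ a pattern.*

1. *If $\xi(p(n))=0$ for all $n$, then $\xi$ vanishes on $W_p$.*
2. *If $\xi(p(n))=x^{kn}$ for all $n$, then $\xi(w)\in x^{\mathbb Z}$ for all $w\in W_p$.*

*Proof.* The first item holds by linearity. For the second, the expression $\xi(w)[xy]\,\xi(w)[1/x]\,\xi(w)[1/y]-1$ is linear in $\nu(w)$ and vanishes on the pattern. Hence, for $w\in W_p$, the rational function $R=\xi(w)$ satisfies $R[xy]\,R[1/x]\,R[1/y]=1$. A zero or pole $a\ne0$ of $R$ would give the left side a zero or pole along $xy=a$. So $R=cx^j$ with $c\in\mathbb Q$ and $c^3=1$, whence $c=1$. ∎

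**Theorem 3.2.** *There are a finite set $\mathcal P$ of patterns, an element $p_0\in\mathcal P$, and maps $(p,a)\mapsto p\cdot a$ and $(a,q)\mapsto a\cdot q$ into $\mathcal P$, such that for all $p,q\in\mathcal P$ and $a\in\Sigma$,*
$$\varepsilon\in W_{p_0},\qquad W_p\,a\subseteq W_{p\cdot a},\qquad a\,W_q\subseteq W_{a\cdot q}.$$

We first determine the eigenvalues of the matrices $\mu(e)$ in Section 3.1. The theorem is proved in Section 3.2.

### 3.1 Eigenvalues

Polynomials in $X$ act on sequences, with $X$ acting as the shift.

**Lemma 3.3.** *Let $(Y_n)$ be a sequence in $\mathbb C[x]$ that satisfies a linear recurrence over $\mathbb C(x)$, and whose coefficients all belong to one finite set. Then it is annihilated by a polynomial $X^s\prod_{k\in J}(X^M-x^k)$, with $M\geq1$ and $J\subseteq\mathbb Z$ finite.*

*Proof.* By Puiseux's theorem, the characteristic roots lie in $\mathbb C((t))$, where $t^d=x$ for some $d$. For large $n$ we have $Y_n=\sum_\rho Q_\rho(n)\rho^n$, with nonzero roots $\rho$ and polynomials $Q_\rho$ over $\mathbb C((t))$.

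We show that any such sum, whose coefficients lie in a finite set $\Omega$ for large $n$, has the form $\sum_kt^{kn}H_{k,n}$ with each $H_{k,n}$ periodic in $n$. The lemma follows by taking for $M$ a common multiple of $d$ and the periods.

We use induction on the number of roots. Let $k$ be the least valuation of a root, and put
$$H_n=t^{-kn}\sum_{\operatorname{val}\rho=k}Q_\rho(n)\rho^n .$$
Write each root of valuation $k$ as $t^kc_\rho(1+\epsilon_\rho)$, with $c_\rho\in\mathbb C\setminus\{0\}$ and $\operatorname{val}\epsilon_\rho>0$. By the binomial formula, the coefficient of $t^j$ in $H_n$ is $\sum_cq_{c,j}(n)c^n$, where $c$ ranges over the numbers $c_\rho$ and the $q_{c,j}$ are complex polynomials.

For fixed $j$ and large $n$, this is the coefficient of $t^{kn+j}$ in $Y_n$, because the other roots contribute only higher powers of $t$. A linear recurrence sequence with finitely many values is ultimately periodic. Therefore $q_{c,j}$ is constant, and it is zero unless $c$ is a root of unity.

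It follows that $H_n$ is periodic, with a period determined by the $c_\rho$, and that its coefficients lie in $\Omega$. The sum $Y_n-t^{kn}H_n$ has fewer roots and has coefficients in $\Omega-\Omega$, so the induction hypothesis applies. ∎

**Lemma 3.4.** *There is a morphism $h$ from $\Sigma^*$ to a finite monoid with the following property. If $h(e)$ is idempotent, then the nonzero eigenvalues of $\mu(e)$ are semisimple and belong to $x^{\mathbb Z}$, and their number, with multiplicity, depends only on $h(e)$.*

*Proof.* Let $e$ be any word. By minimality, the entries of $\mu(e)^n$ are linear combinations of finitely many sequences $F(ue^nv)$. Lemma 3.3 applies to each of these. Passing to a common $M$, we find a polynomial $X^s\prod_{k\in J}(X^M-x^k)$ that annihilates $\mu(e)$. So the nonzero eigenvalues are semisimple. They have the form $\zeta_it^{k_i}$, where $t^M=x$ and $\zeta_i^M=1$.

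The trace $\tau(e)=\operatorname{tr}\mu(e)$ belongs to $\mathbb Q(x)$ and is integral over $\mathbb Z[x,x^{-1}]$, so it belongs to that ring. Its value $\tau(e)[1]=\sum_i\zeta_i$ is an integer between $-r$ and $r$. By (W1) and (W2), the series $e\mapsto\tau(e)[1]$ factors through a morphism $h$ to a finite monoid.

Suppose that $h(e)$ is idempotent, and let $\omega^M=1$. Substituting $t=\omega$ in $\tau(e^n)=\sum_i(\zeta_it^{k_i})^n$ gives
$$\sum_i(\zeta_i\omega^{k_i})^n=\tau(e^n)[1]=\tau(e)[1]\qquad\text{for all }n\ge1 .$$
Nonzero complex numbers whose power sums are all equal must all be $1$. Thus $\zeta_i\omega^{k_i}=1$ for every $\omega$, which means that $\zeta_i=1$ and that $M$ divides $k_i$. The number of nonzero eigenvalues is $\tau(e)[1]$. ∎

### 3.2 The finite cover

*Proof of Theorem 3.2.* Call a language *covered* if it is contained in a finite union of sets $W_p$. Finite languages are covered, by constant patterns. Subsets and finite unions of covered languages are covered.

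For patterns $p,p'$, there is a pattern whose span is the span of $\langle p\rangle\langle p'\rangle$. Take $n\mapsto p(n)p'(an)$, where $a\geq1$ is chosen so that the products $\theta\,\theta'^{\,a}$ arising from (1) are pairwise distinct. Hence products of covered languages are covered.

**Claim 3.5.** *If $\iota$ is idempotent and $L\subseteq h^{-1}(\iota)$ is covered, then $L^+$ is covered.*

*Proof.* Assume $L\neq\emptyset$, and let $\mathcal S$ be the semigroup $\nu(h^{-1}(\iota))$. By Lemma 3.4 and the definition of $\nu$, all its elements have the same number $\rho$ of nonzero eigenvalues. Their $(\rho+1)$-st exterior powers are therefore nilpotent.

Levitzki's theorem states that a semigroup of nilpotent matrices is simultaneously strictly triangularizable [15]. So there is $N\geq1$ such that every product of $N$ elements of $\mathcal S$ has rank at most $\rho$, hence exactly $\rho$.

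Let $\mathcal I$ be the ideal of elements of rank $\rho$ in $\mathcal S$. The image and the kernel of an element of $\mathcal I$ are complementary. So a word of $h^{-1}(\iota)$ that $\nu$ maps into $\mathcal I$ is smooth, by Lemma 3.4.

Fix $t\in\mathcal I$, and let $\mathfrak A$ be the span of $t\mathcal St$. For $s\in\mathcal I$, the matrix $st$ has the same image as $s$. The projection onto this image along $\ker(st)$ is a linear combination of the powers $(st)^j$ with $j\ge2$. Applying it to $s$ gives $s\in s\,\mathfrak A\,s$. Consequently, for $s,s'\in\mathcal I$ and $c\in\mathcal S\cup\{1\}$,
$$scs'\in s\,\mathfrak A\,s\,c\,s'\,\mathfrak A\,s'\subseteq s\,\mathfrak A\,s'.\tag{2}$$

Choose smooth words $g_1,\dots,g_l$ whose images under $\nu$ lie in $t\mathcal St$ and span $\mathfrak A$. These images all have the image and the kernel of $t$. Let $E$ be the corresponding projection. The span of the pattern $n\mapsto g_i^n$ contains both $\nu(g_i)$ and $E$, and $E$ is a two-sided identity for $\mathfrak A$. So the product of these $l$ patterns is a pattern $g$ with $\mathfrak A\subseteq\langle g\rangle$.

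By (2), the language $L^NL^*L^N$ is covered by the products of $p$, $g$ and $p'$, where $p,p'$ range over patterns covering $L^N$. The rest of $L^+$ is contained in a finite union of powers of $L$. ◁

Let $L_0=\Sigma\cup\{\varepsilon\}$ and
$$L_{i+1}=L_iL_i\ \cup\bigcup_{\iota\text{ idempotent}}\big(L_i\cap h^{-1}(\iota)\big)^+ .$$
Simon's factorization forest theorem [18] states that $L_i=\Sigma^*$ for some $i$. By induction, $\Sigma^*$ is covered by a finite set $\mathcal P$ of patterns. Choose $p_0\in\mathcal P$ with $\varepsilon\in W_{p_0}$.

Given $p\in\mathcal P$ and $a\in\Sigma$, some $W_{p'}$ with $p'\in\mathcal P$ contains $p(n)a$ for infinitely many $n$. The corresponding matrices span $\langle p\rangle\nu(a)$, so $W_pa\subseteq W_{p'}$. We set $p\cdot a=p'$. The definition of $a\cdot q$ is symmetric. ∎

We extend both actions to words. The *type* of a cut $w=uv$ is the pair $(p,q)=(p_0\cdot u,\ v\cdot p_0)$. It satisfies $u\in W_p$ and $v\in W_q$, and it is computed by two finite automata, one for each direction.

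## 4 From finite rank to reversible transducers

We now prove the implication $3\Rightarrow1$ of Theorem 2.1. Section 4.1 extracts an order from the series $G$. Section 4.2 uses it to construct bases, and Section 4.3 enumerates the runs of the resulting weighted automaton. Section 4.4 recovers the output word.

### 4.1 Separating the terms of a pattern

For a pattern $p$, expansion (1) gives
$$F(p(n)v)=\sum_kx^{kn}\,\Psi_k(v),\qquad\text{where }\Psi_k(v)=\lambda M_k\mu(v)\gamma.\tag{3}$$
For a fixed $v$, the summands move apart as $n$ grows. The next lemma says that they do so uniformly in $v$. It is the only further use of the series $G$.

**Lemma 4.1.** *For each pattern $p$, there is $C$ such that $\deg\Psi_k(v)\le\operatorname{val}\Psi_{k'}(v)+C$ for all $k<k'$ and all $v\in\Sigma^*$.*

*Proof.* For $R\in\mathbb Q(x,y)$, let $\deg^*R$ and $\operatorname{val}^*R$ be the degree and the valuation of $R(tx,y/t)$ in the variable $t$. For $R,R'\in\mathbb Q(x)$ we have
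$$\deg^*\big(R[x]\,R'[y]\big)=\deg R-\operatorname{val}R'.\tag{4}$$
The series $H(w)=F(w)[x]\,F(w)[y]-G(w)$ is rational. Every monomial $x^iy^j$ of $G(w)$ has $i<j$, and every monomial of $H(w)$ has $i\ge j$. Hence $\deg^*G(w)\le0\le\operatorname{val}^*H(w)$.

In any weighted automaton, the entries of the matrix of $p(n)$ are linear recurrence sequences. So there is a nonzero polynomial $\chi(X)$, independent of $v$, that annihilates both $G(p(n)v)$ and $H(p(n)v)$. We may assume that $\chi(x^ly^{l'})=0$ for all indices $l,l'$ of (3).

Fix $k<k'$ and put $\theta=x^ky^{k'}$. Write $\chi=(X-\theta)^a\chi_1$ with $\chi_1(\theta)\ne0$. Applying $\chi_1$ to the two sequences gives sequences $g_n$ and $h_n$ with
$$g_n+h_n=\chi_1(\theta)\,\Psi_k(v)[x]\,\Psi_{k'}(v)[y]\;\theta^n .$$
Moreover, $\deg^*g_n\le C_0$ and $\operatorname{val}^*h_n\ge-C_0$, where $C_0$ depends only on $\chi_1$.

Since $(X-\theta)^a$ annihilates $h_n$, we have $h_n=Q(n)\theta^n$ for a polynomial $Q$ over $\mathbb Q(x,y)$. If $Q\neq0$, then $\operatorname{val}^*Q(n)$ is constant for large $n$. As $\operatorname{val}^*\theta=k-k'<0$, this contradicts the lower bound on $\operatorname{val}^*h_n$. So $h_n=0$. The bound on $\deg^*g_1$ and (4) now give the lemma. ∎

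### 4.2 Ordered bases

Fix $p,q\in\mathcal P$. Let $V_{p,q}$ be the $\mathbb Q(x)$-vector space spanned by the functions $v\mapsto F(uv)$ on $W_q$, for $u\in W_p$. By Lemma 3.1(1), each such $\mu(u)$ is a linear combination of the $M_k$. So $V_{p,q}$ is spanned by the restrictions to $W_q$ of the forms $\Psi_k$ in (3).

For $\beta\in V_{p,q}$, write $\beta(q(n))=\sum_lb_lx^{ln}$ and put $\operatorname{supp}\beta=\{l\mid b_l\ne0\}$. By Lemma 3.1(1), this set is nonempty when $\beta\neq0$. We call $\beta$ *simple* if its support is a singleton.

We write $\beta\prec\beta'$ if there is $C$ such that $\deg\beta(v)\le\operatorname{val}\beta'(v)+C$ for all $v\in W_q$. This relation has three properties.

- It is preserved by linear combinations in either argument.
- If $\beta\prec\beta'$ and both are nonzero, then $\max\operatorname{supp}\beta\le\min\operatorname{supp}\beta'$. This follows by evaluating at $q(n)$ for large $n$.
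- If $\beta$ is simple, then a scalar multiple of $\beta$ takes all its values in $x^{\mathbb Z}$, by Lemma 3.1(2). In particular, $\beta\prec\beta$.

**Lemma 4.2.** *The space $V_{p,q}$ has a basis $\beta_1,\dots,\beta_d$, and there are forms $\alpha_1,\dots,\alpha_d$, with the following properties. Call $i$ a* right *index if $\beta_i$ is simple, and a* left *index otherwise.*

1. *$F(uv)=\sum_i\alpha_i(u)\beta_i(v)$ for $u\in W_p$ and $v\in W_q$.*
2. *If $i<j$, then $\beta_i\prec\beta_j$. Moreover, $\min\operatorname{supp}\beta_i$ and $\max\operatorname{supp}\beta_i$ both increase strictly with $i$.*
3. *If $i$ is a right index, then $\beta_i(v)\in x^{\mathbb Z}$ for all $v\in W_q$.*
4. *If $i$ is a left index, then $\alpha_i(u)\in x^{\mathbb Z}$ for all $u\in W_p$. Moreover, $\alpha_i(p(n))=x^{k_in}$, and the integers $k_i$ are pairwise distinct.*

*Proof.* List the nonzero restrictions of the $\Psi_k$ by increasing $k$. By Lemma 4.1 this list is *ordered*: each member is in the relation $\prec$ to every later member.

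Repeat the following step as long as possible. Take two adjacent members $\beta,\beta'$, in either order, such that $\operatorname{supp}\beta=\{l\}$ and $l\in\operatorname{supp}\beta'$. Subtract a multiple of $\beta$ from $\beta'$ so as to remove $l$ from its support, and delete the result if it is zero.

This step preserves the span. The list stays ordered, because $\beta\prec\beta$ and every other member lies on the same side of both $\beta$ and $\beta'$. The total size of the supports decreases, so the process ends with a list $\beta_1,\dots,\beta_d$.

We have $\max\operatorname{supp}\beta_i\le\min\operatorname{supp}\beta_{i+1}$. If equality holds, then neither function is simple, since no step applies. This proves item 2.

Consider a linear combination of the $\beta_j$ whose first and last nonzero coefficients have indices $j_0$ and $j_1$. By item 2,
$$\text{its support has minimum }\min\operatorname{supp}\beta_{j_0}\text{ and maximum }\max\operatorname{supp}\beta_{j_1}.\tag{5}$$
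So the $\beta_j$ form a basis, and every simple element of $V_{p,q}$ is a multiple of a simple $\beta_j$. Rescaling the simple $\beta_j$ gives item 3.

Define the $\alpha_i(u)$ by item 1. They are forms, since they are fixed linear combinations of the values $F(uv)$ at $d$ suitable words $v$.

Our steps subtract only simple functions. Work modulo the span of the simple $\beta_j$. Each non-simple $\beta_i$ is congruent to the function $\Psi_{k_i}$ from which it was obtained, and all other $\Psi_k$ are congruent to zero. Comparing item 1 with (3) gives $\alpha_i(p(n))=x^{k_in}$. Lemma 3.1(2) completes item 4. ∎

Fix such bases for all pairs in $\mathcal P^2$. Let $w$ be a word and $p,q\in\mathcal P$. Denote by $\alpha_i,\beta_i$ the functions for $(p,w\cdot q)$, and by $\alpha'_j,\beta'_j$ those for $(p\cdot w,q)$.

By Theorem 3.2, the function $v\mapsto\beta_i(wv)$ on $W_q$ belongs to $V_{p\cdot w,q}$. So there is a unique matrix $T=T_{p,q}(w)$ such that, for $v\in W_q$ and $u\in W_p$,
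$$\beta_i(wv)=\sum_jT_{ij}\,\beta'_j(v),\qquad\alpha'_j(uw)=\sum_i\alpha_i(u)\,T_{ij}.\tag{6}$$
The second identity follows from the first and the independence of the $\beta'_j$. By uniqueness, $T$ is the product of the matrices of the letters of $w$, taken with the appropriate pairs of patterns.

**Lemma 4.3.** *There is a constant $C$ such that every matrix $T=T_{p,q}(w)$ has the following properties.*

1. *The row of a right index has exactly one nonzero entry. This entry lies in $x^{\mathbb Z}$, in the column of a right index.*
2. *The column of a left index has exactly one nonzero entry. This entry lies in $x^{\mathbb Z}$, in the row of a left index.*
3. *If $T_{ij}\ne0$, $T_{i'j'}\ne0$ and $i<i'$, then $j\le j'$.*
4. *$\operatorname{val}T_{ij}\ge-C$, and $\deg T_{ij}\le\operatorname{val}T_{i'j'}+C$ whenever $i<i'$.*

*Proof.* **Item 1.** If $i$ is a right index, then $\beta_i(w\,q(n))\in x^{\mathbb Z}$ for all $n$. By (E), the function $v\mapsto\beta_i(wv)$ is simple. So it is a multiple of one simple $\beta'_j$, and the multiplier is a quotient of two powers of $x$.

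**Item 2.** Let $j$ be a left index. By item 1, only left indices $i$ can have $T_{ij}\ne0$. Thus $\sum_iT_{ij}x^{k_in}=\alpha'_j(p(n)w)\in x^{\mathbb Z}$ for all $n$. The $k_i$ are distinct, so (E) applies.

**Item 3.** The functions $b(v)=\beta_i(wv)$ and $b'(v)=\beta_{i'}(wv)$ satisfy $b\prec b'$. By (5),
$$\max\operatorname{supp}\beta'_j\le\max\operatorname{supp}b\le\min\operatorname{supp}b'\le\min\operatorname{supp}\beta'_{j'} .$$
If $j'<j$, this contradicts Lemma 4.2(2).

**Item 4.** There are finitely many pairs of patterns, so we may fix $(p,w\cdot q)$ and $(p\cdot w,q)$. Below, "fixed" means depending only on these pairs.

By independence of the $\beta'_j$, the entry $T_{ij}$ is a fixed linear combination of values $\beta_i(wv)$ at fixed words $v$. Each $\beta_i$ is a fixed linear combination of functions with polynomial values. This bounds $\operatorname{val}T_{ij}$ from below.

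For the second bound, consider the functions $v\mapsto\beta'_j(v)[x]\,\beta'_{j'}(v)[y]$ on $W_q$, for all pairs $(j,j')$. They are linearly independent over $\mathbb Q(x,y)$. Indeed, let $B$ be the matrix of coefficients in $\beta'_j(q(n))=\sum_lB_{jl}x^{ln}$. It has independent rows. So does $B[x]\otimes B[y]$, which expresses our functions at $q(n)$ in terms of the independent sequences $(x^ly^{l'})^n$.

By (6), the products $T_{ij}[x]\,T_{i'j'}[y]$ are the coordinates of the function
$$v\mapsto\beta_i(wv)[x]\,\beta_{i'}(wv)[y]$$
in this independent family. They are therefore fixed linear combinations of its values at fixed words $v$. When $i<i'$, these values have bounded $\deg^*$, by $\beta_i\prec\beta_{i'}$ and (4). Applying (4) once more gives the bound. ∎

### 4.3 Enumerating the runs

A *command word* is a word over a finite alphabet made of *shifts*, which are integers, and *terms*, which are elements of $\mathbb Q(x)$. Its *value* is $\sum c\,x^\sigma$, where the sum ranges over the occurrences of terms $c$, and $\sigma$ is the sum of the shifts preceding the occurrence.

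**Lemma 4.4.** *There are a regular function $\Phi$ and a constant $C$ such that, for every $w$, the command word $\Phi(w)$ has value $F(w)$, and the shifts in any factor of $\Phi(w)$ sum to at least $-C$.*

*Proof.* We associate a layered graph with $w$. Each cut of $w$ has a layer, whose vertices are the indices of Lemma 4.2 for the type of the cut. Between the cuts surrounding a letter $a$, the weighted edges are the nonzero entries of the corresponding matrix $T_{p,q}(a)$.

We add a source, with edges of weight $\alpha_i(\varepsilon)$ to the first layer, and a sink, with edges of weight $\beta_j(\varepsilon)$ from the last layer. Edges of weight zero are omitted. The source counts as a left vertex and the sink as a right vertex. A *level* is the set of edges between two consecutive layers, so levels correspond to positions of ${\vdash}w{\dashv}$.

A *run* is a path from the source to the sink. By (6), $F(w)$ is the sum over all runs of the product of their edge weights. Lemmas 4.2 and 4.3 give the following.

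- Every left vertex except the source has exactly one incoming edge. It comes from a left vertex and has weight in $x^{\mathbb Z}$.
- Every right vertex except the sink has exactly one outgoing edge. It goes to a right vertex and has weight in $x^{\mathbb Z}$.
- The edges of a level are totally ordered by componentwise comparison of their endpoints.

Hence a run has exactly one *switch*, that is, one edge from a left vertex to a right vertex. Each switch lies on exactly one run.

**Claim 4.5.** *The layers at which two runs differ form an interval. The runs are totally ordered by layerwise comparison.*

*Proof.* Two runs that meet at a left vertex agree before it, and two runs that meet at a right vertex agree after it. This gives the first statement. Within the interval, their order cannot change from one layer to the next, by Lemma 4.3(3). ◁

Let $\pi_1<\dots<\pi_s$ be the runs. Define the *height* $\operatorname{ht}(e)$ of an edge to be $0$ if it is a switch, and $k$ if it is another edge and has weight $x^k$. For an interval $J$ of levels, let $\operatorname{ht}_J(\pi)$ be the total height of $\pi$ on $J$. We omit $J$ when it contains all levels, and we put $\operatorname{ht}_J(\pi_0)=0$. If $c_l$ is the weight of the switch of $\pi_l$, then
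$$F(w)=\sum_{l=1}^sc_l\,x^{\operatorname{ht}(\pi_l)}.\tag{7}$$

**Claim 4.6.** *There is $C_1$, independent of $w$, such that $\operatorname{ht}_J(\pi_{l'})-\operatorname{ht}_J(\pi_l)\ge-C_1$ for all $J$ and all $0\le l<l'\le s$.*

*Proof.* Suppose that $l\ge1$. Remove from $J$ the two extreme levels of the graph, the levels of the two switches, and the first level at which the runs differ. Edge weights come from a finite set, so these levels contribute a bounded amount. At most six intervals remain.

On each of them, each run visits only left vertices or only right vertices. It is therefore the only path between its endpoints, and its weight is an entry of the matrix $T$ of the corresponding factor of $w$. By Claim 4.5, the two runs either agree on the interval or start it at vertices $i<i'$. In the latter case, the second bound of Lemma 4.3(4) applies.

For $l=0$, we argue in the same way with the single run $\pi_{l'}$, using the first bound of Lemma 4.3(4). ◁

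Call an edge $e$ *useful* if it lies on a run, and let $\operatorname{first}(e)$ be the least such run. Let $e^-$ be the preceding useful edge of its level, with $\operatorname{ht}(e^-)=0$ if there is none. Define
$$\Phi(w)=B_1c_1\,B_2c_2\cdots B_sc_s ,$$
where $B_l$ lists, in the order of their levels, the shifts $\operatorname{ht}(e)-\operatorname{ht}(e^-)$ of the edges with $\operatorname{first}(e)=\pi_l$.

For $l>1$, these are exactly the edges of $\pi_l$ that are not on $\pi_{l-1}$. At the level of such an edge $e$, the run $\pi_{l-1}$ uses $e^-$. So, for every $l\geq1$, the shifts of $B_l$ with levels in $J$ sum to $\operatorname{ht}_J(\pi_l)-\operatorname{ht}_J(\pi_{l-1})$.

By telescoping and (7), the value of $\Phi(w)$ is $F(w)$. The shifts of a factor of $\Phi(w)$ come from at most two partial blocks $B_l$ and a sequence of complete blocks. By Claim 4.6, they sum to at least $-3C_1$.

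Finally, $\Phi$ is an MSO transduction of ${\vdash}w{\dashv}$. The types of the cuts are MSO-definable. A run chooses one of boundedly many edges at each position, so MSO can quantify over runs and compare them.

The output has one position for each useful edge, carrying its shift, and a second position for each switch, carrying its term. Output positions are ordered first by the run $\operatorname{first}(e)$. For the same run, shifts are ordered by level and the term comes last. These conditions and the labels are all MSO-definable, so $\Phi$ is regular. ∎

**Example 4.7.** For the identity function, we have $F(uv)=F(u)\cdot1+x^{|u|}\,(F(v)-1)$. Take $\beta_1=1$ as the right basis function and $\beta_2=F-1$ as the left one. The matrix of a letter $a$ is $\left(\begin{smallmatrix}1&0\\ax&x\end{smallmatrix}\right)$. One run switches at the source and contributes $z_0=1$. For each position $i$, one run switches at $i$ and contributes $a_ix\cdot x^{i-1}$. The order of the runs is the order of the output letters.

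### 4.4 Decoding the output

The terms of $\Phi(w)$ may have infinite expansions, and they may cancel each other. We evaluate them modulo a prime, using the fact that the shifts never move far backwards.

*Proof of Theorem 2.1, $3\Rightarrow1$.* Choose $D\in\mathbb Z[x]$ with $D(0)\ne0$ such that $Dc\in\mathbb Z[x,x^{-1}]$ for every term $c$ of the alphabet. Increase the constant $C$ of Lemma 4.4 so that all exponents of these Laurent polynomials lie in $[-C,C]$.

Choose a prime $\ell>m$ that does not divide $D(0)$, and compute in $\mathbb F_\ell((x))$, reading $c$ as $(Dc)/D$. The nonzero coefficients of $F(w)$ modulo $\ell$ are, in order, $1$ and the letters of $f(w)$. We construct a sequential transducer that lists them when reading $\Phi(w)$.

After a prefix of $\Phi(w)$, let $\sigma$ be the sum of the shifts read. Let $\sigma^*$ be the largest value of this sum so far, including the initial value $0$, and put $b=\sigma^*-2C$. By Lemma 4.4, the current sum and all later sums are at least $\sigma^*-C$. So no later term affects a coefficient below $x^b$.

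The transducer has already listed the nonzero coefficients below $x^b$. The rest of the value of the prefix is $x^bR/D$, where $R\in\mathbb F_\ell[x]$ has degree at most $\max(3C,\deg D)$. The state stores $R$ and $\sigma^*-\sigma\in[0,C]$, both initially zero.

- On a term $c$, the transducer adds $x^{\sigma-b}Dc$ to $R$. The exponents of this polynomial lie in $[0,3C]$.
- On a shift, it updates $\sigma^*-\sigma$. For each unit by which $b$ increases, it computes $a=R(0)/D(0)$, lists $a$ if $a\ne0$, and replaces $R$ by $(R-aD)/x$.
- At the end of $\Phi(w)$, the series $R/D$ is a polynomial, and the transducer lists its nonzero coefficients.

These steps preserve the invariant and use finitely many states. Omitting the first listed coefficient gives a sequential function $\Theta$ with $f=\Theta\circ\Phi$. Hence $f$ is regular, and it is computed by a reversible $0$-pebble transducer. ∎

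## 5 Canonical Devices, Erasers and Pebbles

**A canonical device.** The polynomial $P_z$ determines $z$. So the minimal weighted automaton of $w\mapsto P_{f(w)}$ determines the regular function $f$, and it is unique up to a change of basis. It can be computed from any transducer for $f$. Theorem 2.1 says that every weighted automaton whose values are pair polynomials describes a regular function.

**Corollary 5.1.** *Given a weighted automaton over $\mathbb Q(x,y)$, one can decide whether it computes $w\mapsto P_{f(w)}$ for some function $f\colon\Sigma^*\to\Gamma^*$. If it does, one can compute a reversible transducer for $f$.*

*Proof.* We run two searches in parallel. The first looks for an input whose value is not a pair polynomial. This can be tested, since the only candidate $z$ is read off by setting $x=0$.

The second enumerates the reversible transducers with total domain. For each one, it builds the weighted automaton for its pair polynomials and tests equality with the given automaton. By Theorem 2.1, exactly one search succeeds. ∎

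It also follows that the learning algorithm for weighted automata of [1], applied to $w\mapsto P_{f(w)}$, terminates exactly when $f$ is regular. Its final hypothesis can be converted into a reversible transducer.

**Eliminating erasers.** A transducer *with erasers* is a deterministic transducer, with total domain, that writes letters of $\Gamma$ and their formal inverses. Its output is reduced in the free group. It is *positive* if every reduced output belongs to $\Gamma^*$. There is no bound on the length of the cancelled factors.

**Corollary 5.2.** *It is decidable whether a two-way transducer with erasers is positive. If it is, its reduced output is a regular function, and one can compute a reversible transducer without erasers for it.*

*Proof.* The matrices $A(c)$ are invertible, so we may put $A(c^{-1})=A(c)^{-1}$. Compose this weighted automaton with the unreduced output, using the implication $1\Rightarrow2$. If the transducer is positive, with reduced output $f$, the result is the series $w\mapsto P_{f(w)}$. Hence $f$ is regular.

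For the decision procedure, search in parallel for an input with a non-positive output and for an equivalent reversible transducer. Equivalence in the free group is decidable: compose both transducers with a faithful representation of the free group in $\mathrm{SL}_2(\mathbb Z)$, and compare the resulting rational series. ∎

For instance, if $f$ and $w\mapsto f(w)g(w)$ are regular, then so is $g$.

**Pebble transducers.** Let $\mathcal C_k$ be the function of [11, Section 5] that lists, in lexicographic order, all copies of $\#w$ with $k$ marked positions.

**Corollary 5.3.** *For $k\geq1$, a function $f$ is computed by a reversible $k$-pebble transducer if and only if $f=g\circ\mathcal C_k$ for some string-to-string function $g$ such that $(P_{g(uv)})_{u,v}$ has finite rank.*

*Proof.* By [11, Section 5], a $k$-pebble function is $g\circ\mathcal C_k$ for a regular function $g$, which can be made total. Conversely, $\mathcal C_k$ is computed by a reversible $k$-pebble transducer, and composing it with a reversible $0$-pebble transducer adds no pebble [11, Section 4.2]. Now apply Theorem 2.1 to $g$. ∎

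This description involves the values of $g$ outside the image of $\mathcal C_k$. One might hope to require only that some weighted automaton reading $\mathcal C_k(w)$ compute $P_{f(w)}$. This direct analogue of Theorem 2.1 fails, and so does the elimination of erasers.

**Proposition 5.4.** *The function $f(w)=1^{(|w|_a-|w|_b)^2}$ on $\{a,b\}^*$ is computed by a positive $1$-pebble transducer with erasers, and $P_{f(w)}=S(\mathcal C_1(w))$ for a rational series $S$. However, no pebble transducer computes $f$.*

*Proof.* For each ordered pair of input positions, write $1$ if their letters are equal and $1^{-1}$ otherwise. The reduced output is $f(w)$. This computation can be done by a $1$-pebble transducer on $w$, or by a two-way transducer on $\mathcal C_1(w)$. Composing the latter with the matrices $A(1)^{\pm1}$ gives $S$.

Preimages of regular languages under polyregular functions are regular [5]. But $f^{-1}(\{\varepsilon\})$ is the set of words with equally many $a$'s and $b$'s. ∎
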